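\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,hyperref}

\let\oldendproof\endproof
\def\endproof{\qed\oldendproof}
\newcommand{\R}{\mathbb{R}}

\title{Optimal 3D Angular Resolution with Two Bends per Edge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We show that, for every $d\ge3$, two bends per edge suffice to draw any graph of maximum degree $d$ in three dimensions, without crossings, and with the best angular resolution that a vertex of degree $d$ allows. For degree four, where this resolution is $109.5^\circ$, the previous bound was three bends, and our result answers a question of Eppstein, L\"offler, Mumford, and N\"ollenburg. For $d\le6$ the vertices and bends can be placed on an integer grid of volume $O(n\log n)$. We also show that one bend per edge is not enough for $d=3$, $4$, or $6$.
\end{abstract}

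\section{Introduction}

The \emph{angular resolution} of a polyline drawing of a graph is the smallest angle between two segments that meet at a vertex or at a bend. In three dimensions, a vertex of degree $d$ limits the angular resolution to $\theta_d$, the largest angle by which $d$ unit vectors can be pairwise separated. Finding $\theta_d$ is \emph{Tammes' problem}~\cite{Tam}. Its first values are
\[
\theta_3=120^\circ,\qquad \theta_4=\arccos(-1/3)\approx109.5^\circ,\qquad \theta_5=\theta_6=90^\circ
\]
(see~\cite{Ran}), but for most $d$ it is unknown. The bound $\theta_d$ can always be reached if edges may bend often enough, so the question is how few bends are needed.

For degrees five and six, orthogonal drawings have optimal resolution. Two bends per edge suffice for degree five~\cite{Woo-TCS} and three for degree six~\cite{ESW}. For larger degrees, Goodrich and Pszona~\cite{GP} come within a constant factor of $\theta_d$ using circular arcs.

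Degrees three and four were studied by Eppstein, L\"offler, Mumford, and N\"ollenburg~\cite{ELMN,ELMN-J}. They draw $n$-vertex graphs of degree four with three bends per edge, in a grid of side $O(n)$, with all segments parallel to the long diagonals of the grid cubes. They draw graphs of degree three with two bends per edge off the grid, or with three bends per edge in a grid of side $O(n^3)$. In~\cite{ELMN} they ask whether two bends suffice for degree four, a question they leave open even for $K_5$. They also ask whether one bend can be ruled out for $K_4$ and $K_5$, and how many bends are needed in a grid of side $O(\sqrt n)$.

We answer these questions, and extend the two-bend bound to all degrees. As in~\cite{ELMN}, edges may not cross, and the angle at a bend may exceed $\theta_d$. All graphs are finite and simple. We show:
\begin{itemize}
\item For every $d\ge3$, any graph of maximum degree $d$ has a 3d drawing with angular resolution $\theta_d$ and at most two bends per edge (Theorem~\ref{thm:main}).
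\item For $d\le6$, such a drawing exists with all vertices and bends on an integer grid of side $O((n\log n)^{1/3})$ (Theorem~\ref{thm:grid}). The volume is within a logarithmic factor of the trivial lower bound~$n$.
\item For $d\in\{3,4,6\}$, the graph $K_{d+1}$ cannot be drawn with angular resolution $\theta_d$ and one bend per edge (Theorem~\ref{thm:one}). For these degrees, two is therefore the optimal number of bends.
\item If all segments must be parallel to the long diagonals of the grid cubes, then $K_5$ requires three bends (Theorem~\ref{thm:diamond}).
\end{itemize}
Our segments are not confined to the axes or diagonals of the grid, and the last result shows that for degree four this freedom is necessary. In particular, our degree-six drawings are not orthogonal, and they do not settle the two-bend problem for orthogonal drawings~\cite{TOPP}.

\section{Choosing the directions at a vertex}
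\label{sec:ports}

We draw each edge as a long, almost straight segment with a short \emph{stub} at each end. The stubs at a vertex point in the directions of an optimal solution to Tammes' problem, so the only difficulty is to keep the bends from being too sharp. This is a separate condition at each vertex, which we study first.

Fix $d\ge3$ and write $\theta=\theta_d$ and $\tau=180^\circ-\theta$. Since $\theta_5=\theta_6$, we treat graphs of degree five as graphs of degree at most six and assume $d\ne5$. Fix a set $T$ of $d$ unit vectors with pairwise angles at least $\theta$. For $d=3,4,6$ we take the vertices of an equilateral triangle, a regular tetrahedron, and a regular octahedron. A \emph{frame} is an image of $T$ under an orthogonal transformation, and its vectors are \emph{ports}. A port \emph{serves} a nonzero vector if the angle between them is less than $\tau$. A list of $d$ vectors is \emph{good} if it can be matched with the ports of some frame so that each vector is served by its port. A small perturbation of a good list is good.

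We need one standard fact: an open half-space contains at most three vectors with pairwise angles at least $90^\circ$. Indeed, a linear dependence among such vectors would give a vector $y$ that is a nonnegative combination of each of two disjoint subsets, not both trivial. Then $y\cdot y\le0$, so $y=0$, which is impossible in an open half-space. It follows that $\theta<90^\circ<\tau$ for $d\ge7$.

\begin{lemma}
\label{lem:low}
Let $d\in\{3,4,6\}$. Any $d$ pairwise non-parallel vectors in a plane, two of which form an angle greater than $\theta$, are good.
\end{lemma}

\begin{proof}
Let the vectors have polar angles $\varphi_1<\dots<\varphi_d<\varphi_{d+1}=\varphi_1+360^\circ$, and let $g_i=\varphi_{i+1}-\varphi_i$. By assumption, every gap $g_i$ is less than $360^\circ-\theta$. Let $m$ be a unit normal of the plane.

\smallskip\noindent\emph{Degree three.}
All gaps lie strictly between $0^\circ$ and $240^\circ$, so the three numbers $\varphi_i-120^\circ i$ differ pairwise by less than $120^\circ$. Hence they are all less than $60^\circ=\tau$ away from some $\xi$. We use the ports in the plane with polar angles $\xi+120^\circ i$.

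\smallskip\noindent\emph{Degree four.}
We first label the vectors so that
\begin{equation}
\label{eq:gaps}
g_2<\theta,\qquad g_4+g_1>\theta,\qquad g_4+g_3>\theta.
\end{equation}
If all gaps are less than $\theta$, any labeling works, since $360^\circ-2\theta>\theta$. Otherwise take $g_4\ge\theta$. This works unless $g_2\ge\theta$ as well. In that case the smaller of $g_1$ and $g_3$ is at most $180^\circ-\theta<\theta$, and we shift the labels to make it $g_2$.

Let $e,f$ be an orthonormal basis of the plane in which $e$ has polar angle $\xi+\theta/2$, and consider the frame
\[
(e\pm\sqrt2\,m)/\sqrt3,\qquad(-e\pm\sqrt2\,f)/\sqrt3.
\]
Since $\cos\tau=1/3$ and $\cos(\theta/2)=1/\sqrt3$, each of the first two ports serves the polar angles in $(\xi,\xi+\theta)$. The other two lie in the plane, and serve $(\xi-2\tau,\xi)$ and $(\xi+\theta,\xi+\theta+2\tau)$. We give the first two ports to $\varphi_2,\varphi_3$ and the others to $\varphi_1,\varphi_4$. This succeeds if $\xi$ lies in all three of the intervals
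\[
(\varphi_1,\ \varphi_1+2\tau),\qquad(\varphi_3-\theta,\ \varphi_2),\qquad(\varphi_4-\theta-2\tau,\ \varphi_4-\theta).
\]
Note that $\theta+2\tau=360^\circ-\theta$. The three inequalities in~\eqref{eq:gaps} say that the middle interval is nonempty, meets the last one, and meets the first one. The first and last intervals meet because $\theta<\varphi_4-\varphi_1<360^\circ<\theta+4\tau$. Intervals that meet pairwise have a common point, so $\xi$ exists.

\smallskip\noindent\emph{Degree six.}
Here a port serves a vector when their inner product is positive. Suppose first that the vectors do not lie in a closed half-plane. By rotating a line through the origin, we find an orthonormal basis $e,f$ of the plane such that three vectors have positive $f$-coordinate, three have negative $f$-coordinate, and none has $e$-coordinate zero. Both signs occur among the $e$-coordinates, so we can pick one vector from each group of three with opposite signs. These two are served by $\pm e$. The other two of the first group are served by $(f\pm m)/\sqrt2$, and the other two of the second group by $(-f\pm m)/\sqrt2$.

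Otherwise we may assume that $90^\circ<\varphi_6-\varphi_1<180^\circ$. Choose
\[
\psi_1\in(\varphi_1,\varphi_4)\cap(\varphi_3-90^\circ,\varphi_6-90^\circ),\qquad
\psi_2\in(\varphi_2,\varphi_5)\cap(\psi_1,\psi_1+90^\circ);
\]
both intersections are nonempty. Choose $\psi_3\in(\varphi_3,\varphi_6)$ slightly greater than $\psi_1+90^\circ$. The line with polar angle $\psi_i$ separates the $i$th vector from the $(i+3)$rd, and the three lines cut the plane into acute angles. So the vectors $(\cos2\psi_i,\sin2\psi_i)$ contain the origin in the interior of their convex hull, and there are $\lambda_i>0$ with $\sum\lambda_i=2$ and $\sum\lambda_i(\cos2\psi_i,\sin2\psi_i)=0$. These equations say that the $2\times3$ matrix with columns $\sqrt{\lambda_i}\,(-\sin\psi_i,\cos\psi_i)$ has orthonormal rows. Complete it to an orthogonal matrix by a third row, representing the $m$-coordinate. The $i$th column of this matrix projects to a normal of the $i$th line, so this column and its negative serve the $i$th and $(i+3)$rd vectors in some order.
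\end{proof}

For larger degrees we use nothing about $T$ except the separation of its points. We write $\pm\mathbf x$ and $\pm\mathbf z$ for the unit vectors along the $x$- and $z$-axes.

\begin{lemma}
\label{lem:high}
Let $d\ge7$. There is an $\eta>0$ with the following property, where \emph{near} means at an angle less than $\eta$. Suppose that $d$ pairwise non-parallel vectors in the $xz$-plane are each near one of $\pm\mathbf x,\pm\mathbf z$, that at most two are near $\pm\mathbf x$, and that they are neither all near $\mathbf z$ nor all near $-\mathbf z$. Then they are good.
\end{lemma}

\begin{proof}
Call the vectors near $\mathbf z$ \emph{upper} and those near $-\mathbf z$ \emph{lower}, and put each vector near $\pm\mathbf x$ in one of these classes so that neither class is empty. Let $k$ be the number of upper vectors. We claim that, possibly after reversing the $z$-axis and exchanging the classes, some frame splits into $k$ \emph{upper ports}, at angles less than $\tau$ from $\mathbf z$, and $d-k$ \emph{lower ports}, at angles at most $\tau$ from $-\mathbf z$.

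For a unit vector $w$, let $F(w)$ be the number of vectors of $T$ at an angle at most $\theta$ from $w$. As $\theta<90^\circ$, we have $F(w)+F(-w)\le d$. Hence the closed subsets $\{w:F(w)>k\}$ and $\{w:F(-w)>d-k\}$ of the sphere are disjoint. If some $w$ belongs to neither, rotate $T$ so that $w$ becomes $\mathbf z$. Make the ports within $\theta$ of $\mathbf z$ upper and those within $\theta$ of $-\mathbf z$ lower, and distribute the rest so that $k$ ports are upper. This is the required split. If there is no such $w$, then one of the two sets is the whole sphere, because the sphere is connected. By symmetry we may assume that it is the first. Rotate $T$ so that one port equals $\mathbf z$, and make this port and $k-1$ others within $\theta<\tau$ of it upper. Every remaining port is at an angle at least $\theta$ from $\mathbf z$, and thus at most $\tau$ from $-\mathbf z$. This proves the claim.

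Only finitely many split frames are needed, since they depend only on $k$. Choose $\eta$ so that $90^\circ<\tau-3\eta$ and all their upper ports are within $\tau-3\eta$ of $\mathbf z$.

Give each vector near $\pm\mathbf x$ a port of its own class. Rotate the frame about the $z$-axis so that each such port is within $90^\circ$ of the corresponding direction $\pm\mathbf x$. This is possible because each of the at most two requirements holds on a closed half-circle of rotations. Match the remaining upper ports and vectors arbitrarily.

The remaining lower vectors have directions $(\sin s_j,0,-\cos s_j)$ for distinct $s_j\in(-\eta,\eta)$. Let $r$ be the number of remaining lower ports with negative $x$-coordinate, and choose $s\in(-\eta,\eta)$, different from every $s_j$, that exceeds exactly $r$ of them. Give those $r$ ports to the vectors with $s_j<s$, and the other lower ports to the vectors with $s_j>s$. Now rotate the frame about the $y$-axis so that $-\mathbf z$ moves to $(\sin s,0,-\cos s)$. If one of these lower ports was $(t_x,t_y,t_z)$ before this rotation, its inner product with its direction is now
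\[
-t_z\cos(s_j-s)+t_x\sin(s_j-s).
\]
The second term is nonnegative. The first exceeds $\cos\tau$, because $-t_z\ge\cos\tau$, $\cos\tau<0$, and $0<\cos(s_j-s)<1$. So the port serves its vector. Every other port is at an angle at most $(\tau-3\eta)+2\eta$ from its vector.
\end{proof}

\section{Two-bend drawings of degree-$d$ graphs}
\label{sec:two}

A \emph{placement} of a $d$-regular graph is a map $p$ from its vertices to $\R^3$ that sends adjacent vertices to distinct points; other vertices may coincide. It is \emph{good} if, for each vertex $u$, the vectors $p(v)-p(u)$ to the neighbors $v$ of $u$ are good.

To find a good placement we stack small pieces of the graph far apart along the $z$-axis, an idea taken from the degree-three construction of Eppstein et al.~\cite{ELMN}. Their pieces are chordless cycles and single vertices. Ours have at most three vertices, which lets us use only a bounded number of distinct points. This will matter in Section~\ref{sec:grid}. A \emph{triple} is a set of three vertices inducing a connected subgraph.

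\begin{lemma}
\label{lem:triples}
Let $G$ be a $d$-regular graph with no component $K_4$ or $K_5$. Then $G$ has a family of disjoint triples such that, when they are removed, each remaining component has at most two vertices and is adjacent to at least two of the triples.
\end{lemma}

\begin{proof}
Choose the family to maximize the number of triples plus the number of triples that induce triangles. A remaining component $R$ has at most two vertices, since otherwise it would contain another triple.

Suppose that all edges leaving $R$ go to one triple $P$. If $R$ is a single vertex, it is adjacent to all of $P$. If $R$ has two vertices, each has $d-1\ge2$ neighbors in $P$, so they have a common neighbor. Either way $R\cup P$ contains a triangle. Then $P$ is itself a triangle, or else we could replace it by one. So exactly $3(d-2)$ edges leave $P$. If $|R|=1$, then $d=3$ and $R\cup P$ is a $K_4$. If $|R|=2$, then $d-1\le3$ and $2(d-1)\le3(d-2)$, so $d=4$ and $R\cup P$ is a $K_5$. Both cases were excluded.
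\end{proof}

\begin{lemma}
\label{lem:special}
The graphs $K_4$ (for $d=3$) and $K_5$ (for $d=4$) have good placements. For $d=3$, the vectors $(3,0,-2)$, $(-3,0,-2)$, $(0,0,-1)$ are good.
\end{lemma}

\begin{proof}
Place $K_4$ at the corners of a regular tetrahedron. At each vertex, project the three edges onto the plane parallel to the opposite face. The projected directions form a frame, and each makes an angle $\arccos(1/\sqrt3)<60^\circ$ with its edge.

Place three vertices of $K_5$ on an equilateral triangle of circumradius $5$, centered at the origin of the $xy$-plane, and the other two at $(0,0,\pm6)$. At each of these two, point one port at the other, and put the remaining ports in the three half-planes, bounded by the $z$-axis, that contain the corners of the triangle. Each of these ports makes an angle with its edge whose cosine is $(10\sqrt2-6)/(3\sqrt{61})>1/3$.

At a corner of the triangle the edges have directions $(\sqrt3,\pm1,0)$ and $(5,0,\pm6)$, in suitable coordinates. Take two horizontal ports with polar angles $45^\circ\pm\theta/2$. They make angles $\theta/2+15^\circ$ and $75^\circ-\theta/2$ with the first two edges, both less than $70^\circ<\tau$. The frame is completed by $(-1,-1,\pm2)/\sqrt6$. These ports make angles with the last two edges whose cosine is $7/\sqrt{366}>1/3$.

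For the last statement, let $t=(0,\sqrt5/3,-2/3)$ and use the ports $-t/2\pm(\sqrt3/2)\mathbf x$ and $t$. The cosines are $(3\sqrt3/2-2/3)/\sqrt{13}>1/2$ for the first two vectors and $2/3>1/2$ for the third.
\end{proof}

\begin{lemma}
\label{lem:placement}
There is a finite set $S\subset\R^3$, depending only on $d$, such that every $d$-regular graph has a good placement with all its points in $S$.
\end{lemma}

\begin{proof}
Components can be placed independently, so by Lemma~\ref{lem:special} we may assume that Lemma~\ref{lem:triples} applies. Call an edge \emph{long} if it does not lie within a triple.

We first give every vertex a \emph{level}. Say that two triples are close if they are adjacent to each other or to the same remaining component. A triple is close to at most $6d^2$ others, so we can greedily give the triples levels in $\{0,3,6,\dots,18d^2\}$ that differ for close triples. For a remaining component $R$, let $\ell$ be the lowest level of an adjacent triple. If $R$ is a single vertex, give it level $\ell+1$. If $R$ has two vertices, each is adjacent to a triple, so we can name them $u,v$ with $u$ adjacent to the triple of level $\ell$ and $v$ adjacent to a different triple. Give them levels $\ell+1$ and $\ell+2$. Now every long edge joins different levels, and every vertex outside the triples has both a higher and a lower neighbor.

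For $d\ge7$, let $h=0$ and take $\eta$ from Lemma~\ref{lem:high}. For $d\le6$, let $h=2/3$ and $\eta\le1^\circ$. When $d=3$, take $\eta$ small enough that the three vectors of Lemma~\ref{lem:special} stay good if each is turned by less than $\eta$.

Place each vertex of level $\ell$ outside the triples at $(0,0,M\ell)$. Write each triple of level $\ell$ as a path $abc$, possibly with an additional edge $ac$, and place $b$ at $(0,0,M\ell)$. Since $d\ge3$, the vertex $a$ has a long edge; choose one. Place $a$ at $(-1,0,M\ell-h)$ if this edge leads to a lower level, and at $(-1,0,M\ell+h)$ otherwise. Place $c$ by the same rule, with $x$-coordinate $+1$. For a large constant $M$, all long edges are within $\eta/2$ of vertical, and the points used lie in a finite set $S_0$ that does not depend on the graph.

To separate parallel edges we use a coloring of the square of the graph, as in~\cite{FHH,GP}. Color the vertices with $d^2+1$ colors so that any two at distance at most two have different colors. Replace each point of $S_0$ by $d^2+1$ nearby points of the $xz$-plane, one for each color, so that no three of all these points are collinear. Take them close enough that moving each vertex to the point of its color turns every edge by less than $\eta/2$. These points form $S$, and the edges at each vertex are now pairwise non-parallel.

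For $d\ge7$, Lemma~\ref{lem:high} applies at every vertex: a vertex of a triple has one or two edges near $\pm\mathbf x$, and any other vertex has edges near both $\mathbf z$ and $-\mathbf z$.

For $d\le6$ we use Lemma~\ref{lem:low}. A vertex outside the triples has two edges at an angle of more than $178^\circ$. At $a$, the edge $ab$ and the chosen long edge form an angle of more than $90^\circ+\arctan(2/3)-2^\circ>120^\circ$, and likewise at $c$. At $b$, the edges $ba$ and $bc$ form an angle of more than $178^\circ$ if one rises and the other falls, and otherwise of more than $2\arctan(3/2)-2^\circ>110^\circ$. This leaves only the case that $d=3$ and, by symmetry, both $ba$ and $bc$ fall. If the third edge at $b$ rises, it forms an angle of more than $120^\circ$ with $ba$. If it falls, we have a perturbation of the three vectors in Lemma~\ref{lem:special}.
\end{proof}

We now turn a good placement $p$ into a drawing. For each edge $uv$, let $w_{uv}$ be a positive multiple of the port at $u$ that serves $p(v)-p(u)$. Given a point $X_v$ for each vertex $v$, draw $uv$ as the path
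\begin{equation}
\label{eq:path}
X_u,\qquad X_u+w_{uv},\qquad X_v+w_{vu},\qquad X_v.
\end{equation}
It consists of two stubs and a \emph{middle segment}. All angles at vertices are at least $\theta$. The angle at the first bend is $180^\circ$ minus the angle between $w_{uv}$ and the middle segment, and similarly at the second. Hence there is a $\rho>0$, depending only on the points and frames in use, such that every bend angle exceeds $180^\circ-\tau=\theta$ whenever
\begin{equation}
\label{eq:rho}
|X_u+w_{uv}-p(u)|\le\rho\quad\text{for all adjacent $u$ and $v$.}
\end{equation}
Call two segments \emph{separate} unless they are consecutive on one edge or are stubs at the same vertex. Given the angle bounds, the drawing has no crossings if all separate segments are disjoint.

\begin{lemma}
\label{lem:plane}
Fix the vectors $w_{uv}$. The event that two given separate segments intersect is covered by at most two events, each stating that a particular point $X_v$ lies in a plane determined by the other points.
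\end{lemma}

\begin{proof}
Stubs at distinct vertices $u$ and $v$ intersect only if $X_u-X_v$ lies in a fixed plane containing their directions.

Otherwise one segment is the middle segment of an edge $uv$, and we can name its ends so that the other segment $\sigma$ does not depend on $X_v$. Let $A=X_u+w_{uv}$. If $A\notin\sigma$, an intersection forces $X_v+w_{vu}$ into a plane containing $A$ and $\sigma$. It remains to cover the event $A\in\sigma$. If $\sigma$ does not depend on $X_u$, this event confines $X_u$ to a line. If $\sigma$ is another stub at $u$, it cannot occur. If $\sigma$ is the middle segment of an edge $uv'$, it starts at $X_u+w_{uv'}\ne A$, and the event confines $X_{v'}$ to a line.
\end{proof}

\begin{theorem}
\label{thm:main}
For every $d\ge3$, any graph of maximum degree $d$ has a crossing-free 3d drawing with angular resolution $\theta_d$ and at most two bends per edge.
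\end{theorem}

\begin{proof}
For $d=5$ we use the construction for $d=6$. We may assume that the graph is $d$-regular: take two copies, join the two copies of each vertex of degree less than $d$, and repeat, at most $d$ times in all. The added vertices and edges are deleted at the end.

Take the placement $p$ of Lemma~\ref{lem:placement} and give all stubs length $\rho/2$. Choose the points $X_v$ independently and uniformly from the balls of radius $\rho/2$ around the points $p(v)$. Then~\eqref{eq:rho} holds, and by Lemma~\ref{lem:plane} the paths~\eqref{eq:path} form a crossing-free drawing with probability one.
\end{proof}

\section{Two-bend drawings on a grid}
\label{sec:grid}

Since $S$ does not depend on the graph, each vertex can move freely in a region whose diameter is a constant fraction of that of the whole drawing. We choose a random grid point in each region. Balogh and White~\cite{BW} used random grid points, together with a count of coplanar quadruples, to find straight-line drawings of bounded-degree graphs in volume $O(n\log n)$. We follow their approach, but use the local lemma in place of their greedy selection.

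We need two known results. The first is that, for $k\in\{2,3\}$ and $H\ge2$, there are $O(H^{k^2-k}\log H)$ singular $k\times k$ integer matrices with entries of absolute value at most $H$~\cite{Kat}. The second is the following form of the Lov\'asz local lemma (\cite[Lemma 5.1.1]{AS}, with weights equal to twice the probabilities). Suppose that each of finitely many events is determined by a subset of some independent variables, and that for each event, the probabilities of all events sharing a variable with it, itself included, sum to at most $1/4$. Then with positive probability none of the events occurs.

\begin{theorem}
\label{thm:grid}
For $3\le d\le6$, any $n$-vertex graph of maximum degree $d$ has a crossing-free 3d drawing with angular resolution $\theta_d$ and at most two bends per edge, in which all vertices and bends are integer points of a cube of side $O((n\log n)^{1/3})$.
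\end{theorem}

\begin{proof}
As before, we may assume that $d\ne5$ and that the graph is $d$-regular; this increases $n$ by a constant factor. The ports of $T$ can be taken along integer vectors: $(1,-1,0)$ and its cyclic shifts for $d=3$, four long diagonals of the cube for $d=4$, and the coordinate axes for $d=6$. Rational orthogonal matrices are dense among all orthogonal matrices, so every good list is served by a frame whose ports point along integer vectors. Only finitely many good lists consist of differences of points in $S$. For each of them, fix such a frame and integer stub vectors. Then $\rho$ and the maximum stub length $L$ are constants.

Let $p$ be the placement of Lemma~\ref{lem:placement}, let $N=\lceil C(n\log n)^{1/3}\rceil$ for a large constant $C$, and let $K=(L+2)/\rho$. For each vertex $v$, take an $N\times N\times N$ cube of integer points within distance $2N$ of $KNp(v)$, and choose $X_v$ from it uniformly and independently. The drawing~\eqref{eq:path} lies in a cube of side $O(N)$. Scaled by $1/(KN)$, it satisfies~\eqref{eq:rho}, so its angles are as required.

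For each pair of separate segments, consider the event that they intersect. If the two segments depend on a common vertex, the probability is $O(1/N)$ by Lemma~\ref{lem:plane}, since a plane contains at most $N^2$ points of a cube. We claim that in all other cases it is $O(N^{-3}\log N)$.

\emph{Two stubs} intersect only if their vertices are within distance $2L$, which has probability $O(N^{-3})$.

\emph{Two middle segments} $AB$ and $A'B'$ intersect only if $B-A$, $A'-A$, and $B'-A$ are the rows of a singular matrix. Given $A$, these vectors are independent, and each is uniform on $N^3$ integer vectors of length $O(N)$. Of the $N^9$ outcomes, $O(N^6\log N)$ are singular.

\emph{A stub} from $X$ to $X+w$ \emph{and a middle segment} $AB$ intersect only if $y=X-A$ and $y'=B-A$ satisfy $y=\lambda y'-\mu w$ for some $\lambda,\mu\in[0,1]$. Fix $A$, and apply a unimodular change of coordinates that makes $w$ vertical. There are finitely many possible $w$, so $y$ and $y'$ still have length $O(N)$. Their horizontal parts must be linearly dependent, which leaves $O(N^2\log N)$ choices for them. If the horizontal part of $y'$ is nonzero, these parts determine $\lambda$, and each of the $O(N)$ heights of $y'$ leaves $O(1)$ heights for $y$. If it is zero, so is that of $y$, giving $O(N^2)$ pairs. So $O(N^3\log N)$ of the $N^6$ outcomes give an intersection. This proves the claim.

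Each event depends on at most four of the points $X_v$. Each point takes part in $O(1)$ events whose segments depend on a common vertex, and in $O(n)$ others. The sum in the local lemma is thus $O(1/N+nN^{-3}\log N)$, which is at most $1/4$ when $C$ is large enough.
\end{proof}

For fixed $d\ge7$ and $\varepsilon>0$, we can instead approximate the ports by directions of integer vectors. The same proof then gives the same grid size, with angular resolution at least $\theta_d-\varepsilon$.

\section{Lower bounds}
\label{sec:lower}

We first rule out one bend per edge. For $K_7$ we count the edges that must turn back in a given vertex order, in the spirit of Wood's work on bends in orthogonal drawings~\cite{Woo-TCS,Woo-LB}. We then average over directions, as in Milnor's treatment of total curvature~\cite{Mil}.

\begin{theorem}
\label{thm:one}
For $d\in\{3,4,6\}$, the graph $K_{d+1}$ has no 3d drawing with angular resolution $\theta_d$ and at most one bend per edge.
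\end{theorem}

\begin{proof}
Suppose that there is such a drawing. Identify the vertices with their positions, and let $t_{uv}$ be the unit direction in which the edge $uv$ leaves $u$.

Let $d\in\{3,4\}$. The $d$ directions at a vertex have pairwise inner products at most $\cos\theta=-1/(d-1)$. Expanding the squared length of their sum shows that the sum is zero and that all these inner products equal $-1/(d-1)$. So any two of the directions are at distance $\delta=\sqrt{2d/(d-1)}$. Let $\Lambda>0$ be the sum of the distances between all pairs of vertices, and let
\[
Q=\sum_u\sum_{v\ne u}t_{uv}\cdot(v-u).
\]
If the edge $uv$ makes angles $\alpha$ and $\beta$ with the straight segment $uv$ at its two ends, then $\alpha+\beta\le\tau$, and
\[
\cos\alpha+\cos\beta\ge1+\cos(\alpha+\beta)\ge\frac d{d-1}.
\]
Hence $Q\ge d\Lambda/(d-1)$. On the other hand, since the directions at $u$ sum to zero,
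\[
\sum_{v\ne u}t_{uv}\cdot(v-u)=\frac1d\sum_{\{v,v'\}}(t_{uv}-t_{uv'})\cdot(v-v')\le\frac\delta d\sum_{\{v,v'\}}|v-v'|,
\]
where $\{v,v'\}$ ranges over the pairs of vertices other than $u$. Each pair occurs for $d-1$ choices of $u$, so $Q\le\delta(d-1)\Lambda/d$. The two bounds give $3/2\le\sqrt{4/3}$ for $d=3$ and $4/3\le\sqrt{3/2}$ for $d=4$, and both are false.

Let $d=6$, and measure height in a uniformly random direction. With probability one, the vertices have distinct heights and no segment is horizontal. By the half-space fact of Section~\ref{sec:ports}, exactly three edges leave each vertex upwards. For $j=1,2,3$, at least $4-j$ of those at the $j$th highest vertex end at lower vertices. So at least six edges have a bend that is a local maximum of height. But a bend of angle $\gamma\ge90^\circ$ is a local maximum with probability $(180^\circ-\gamma)/360^\circ\le1/4$. The expected number of such bends is therefore at most $21/4<6$, a contradiction.
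\end{proof}

Our last result shows that the three bends used by Eppstein et al.~\cite{ELMN} for degree four are optimal for the segment directions that they use.

\begin{theorem}
\label{thm:diamond}
In any drawing of $K_5$ with angular resolution $\theta_4$ and all segments parallel to the long diagonals of the grid cubes, some edge has at least three bends.
\end{theorem}

\begin{proof}
Suppose that every edge has at most two bends. Write the eight available directions as $\pm t_1,\dots,\pm t_4$, where $t_1,\dots,t_4$ form a frame. For $i\ne j$ the angle between $t_i$ and $-t_j$ is $\tau<\theta$. So the ports at a vertex are either $t_1,\dots,t_4$, in which case we call it \emph{positive}, or their negatives. At a bend, the direction of travel changes from $\pm t_i$ to $\mp t_j$ with $j\ne i$. After a point reflection if necessary, there are three positive vertices.

We write vectors as $\sum x_it_i$. Since $\sum t_i=0$, the coordinates $x_i$ are determined up to adding a common constant. An edge that leaves a positive vertex through $t_i$ has displacement $at_i-bt_j+ct_k$ with $a>0$, $b,c\ge0$, and $j\ne i$. Thus:
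\begin{itemize}
\item[$(*)$] The $i$th coordinate of the displacement exceeds at least two of the others.
\end{itemize}

An edge between positive vertices has an odd number of bends, and hence exactly one. The triangle on three positive vertices is therefore a hexagon whose directions alternate in sign, and in which consecutive sides have different indices. The four coordinates of the sum of its sides are equal. Some index does not occur with a plus sign and some index does not occur with a minus sign, so all four are zero. Consequently each index that occurs does so with both signs, necessarily on opposite sides, which then have equal lengths. After renumbering and translating, the three vertices are $v_i=L_it_i$ for $i=1,2,3$, with $L_i>0$, and the edge $v_iv_j$ bends at $v_i+v_j$. The unused ports at $v_i$ are $t_i$ and $t_4$.

Each $v_i$ uses $t_i$ for its edge to one of the two other vertices. So one of those vertices, $w=\sum x_it_i$, is reached in this way from two of the $v_i$, say from $v_1$ and $v_2$. By $(*)$, each of $x_1$ and $x_2$ exceeds at least two of the other coordinates of $w$, so both exceed $x_3$ and $x_4$. The vector $w-v_3$ has coordinates $(x_1,x_2,x_3-L_3,x_4)$, and neither the third nor the fourth exceeds two others. By $(*)$, the edge $v_3w$ can use neither $t_3$ nor $t_4$, a contradiction.
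\end{proof}

\section{Conclusions}

Two bends per edge give optimal angular resolution in three dimensions for every degree $d\ge3$. For degrees three, four, and six this number of bends is best possible, and it can be attained on a grid of nearly linear volume. The following questions are not resolved here:
\begin{itemize}
\item Are two bends necessary for $d=5$ and for $d\ge7$? A proof for $K_6$ would have to use the absence of crossings. If its vertices are the unit vectors $\pm e_i$ along the axes, edges between orthogonal vectors bend at their sum, and the other three edges are straight, then all angles are at least $90^\circ$, but the straight edges meet at the origin.
\item Can the volume in Theorem~\ref{thm:grid} be reduced to $O(n)$? The same logarithmic gap occurs for straight-line drawings of bounded-degree graphs with no condition on the angles~\cite{BW}, where linear volume is a problem of Pach, Thiele, and T\'oth~\cite{PTT}.
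\item How many bends are needed to fit a grid of side $O(\sqrt n)$ when the segments must follow the face diagonals (for degree three) or the long diagonals (for degree four) of the grid?
\end{itemize}

\end{document}
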